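\documentclass[12pt, a4paper]{amsart}

\usepackage[hmargin=30mm, vmargin=25mm, includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\maN}{\mathcal N}
\newcommand{\maM}{\mathcal M}
\newcommand{\maK}{\mathcal K}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[HLS groupoids of arbitrary sequences and linear groups]{A-T-menability and metric amenability for HLS groupoids of arbitrary sequences and linear groups}
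\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Keywords: HLS groupoids; a-T-menability; box spaces; metric amenability; property FD.}
\thanks{2020 Mathematics Subject Classification: Primary 22A22; Secondary 22D55, 20E26, 51F30.}

\begin{abstract}
We characterise a-T-menability of the Higson--Lafforgue--Skandalis (HLS) groupoid of a sequence of finite quotients that need not be nested. This extends a theorem of Qiao, Song, Wang and Zhang. The criterion has one condition besides coarse embeddability of the box space, and we show that this condition cannot be omitted, even for free groups. Consequently, a-T-menability of \'etale groupoids is not a Borel property. We also extend the independence of a-T-menability and metric amenability from $\FF_2$ to a class of linear groups that contains all non-abelian limit groups and all fundamental groups of finite-volume hyperbolic $3$-manifolds.
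\end{abstract}

\maketitle

\section{Introduction}

A sequence of finite quotients of a countable group $\Gamma$ can be assembled either into a metric space or into a groupoid. Let $\maN=\{N_n\}_{n\in\NN}$ be a sequence of finite-index normal subgroups such that each non-trivial element of $\Gamma$ lies in only finitely many $N_n$. We call $\maN$ a \emph{residual sequence}, and an \emph{approximating sequence} if it is also decreasing. For instance, the principal congruence subgroups of prime level in $\SL_2(\ZZ)$ form a residual sequence that is not decreasing. The metric space is the box space $\square_\maN(\Gamma)$, the coarse disjoint union of the groups $\Gamma/N_n$. The groupoid is the HLS groupoid $G_\maN(\Gamma)$ of \cite{HLS02}, a bundle of groups in which the fibres $\Gamma/N_n$ converge to a fibre $\Gamma$ at infinity.

Two weak forms of amenability have been studied for these groupoids. The first is a-T-menability in the sense of Tu \cite{Tu99}, which asks for a continuous proper function of negative type. The second is metric amenability, or weak containment, which asks that the maximal and reduced $C^*$-algebras agree. Using property FD of Lubotzky and Shalom \cite{LS04}, Willett \cite{Wil15} found a metrically amenable HLS groupoid over the free group $\FF_2$. On the geometric side, Arzhantseva, Guentner and \v{S}pakula \cite{AGS12} constructed a box space of $\FF_2$ that coarsely embeds into Hilbert space, and Khukhro \cite{Khu12,Khu14} gave further examples.

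Qiao, Song, Wang and Zhang \cite{QSWZ} recently proved two theorems about approximating sequences. The first says that $G_\maN(\Gamma)$ is a-T-menable if and only if $\square_\maN(\Gamma)$ coarsely embeds into Hilbert space. The second says that all four combinations of a-T-menability and metric amenability occur over $\FF_2$. In this paper we extend both.

The proof of their first theorem pulls functions back along the maps $\Gamma/N_n\to\Gamma/N_m$, so it needs the sequence to be nested. To treat all residual sequences, let $\lambda_n$ be the representation of $\Gamma$ on $\ell^2(\Gamma/N_n)$. Call a unitary representation $\rho$ of $\Gamma$ \emph{$\maN$-persistent} if
\[
\|\rho(x)\|\le\liminf_{n\to\infty}\|\lambda_n(x)\|\quad\text{for any}\quad x\in\CC[\Gamma].
\]
Our first result is the following (see Theorem~\ref{thm:criterion}).

\begin{introthm}\label{intro:criterion}
Let $\maN$ be a residual sequence of a countable group $\Gamma$. Then $G_\maN(\Gamma)$ is a-T-menable if and only if both of the following hold:
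\begin{enumerate}
\item $\square_\maN(\Gamma)$ coarsely embeds into Hilbert space;
\item $\Gamma$ has an $\maN$-persistent $C_0$-representation with almost invariant vectors.
\end{enumerate}
If $\lim_n\|\lambda_n(x)\|$ exists for every $x\in\CC[\Gamma]$, then (1) implies (2).
\end{introthm}

For an approximating sequence the norms $\|\lambda_n(x)\|$ are non-decreasing, so Theorem~\ref{intro:criterion} contains \cite[Theorem~1]{QSWZ}. One would like condition (2) to be redundant in general. Our second result shows that it is not (see Theorem~\ref{thm:counter}).

\begin{introthm}\label{intro:counter}
For every $k\ge6$, the free group $\FF_k$ has a residual sequence $\maN'$ such that $\square_{\maN'}(\FF_k)$ coarsely embeds into Hilbert space, while every continuous function of negative type on $G_{\maN'}(\FF_k)$ is bounded on the fibre at infinity. In particular, $G_{\maN'}(\FF_k)$ is not a-T-menable.
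\end{introthm}

This box space is coarsely equivalent to the box space of an approximating sequence whose HLS groupoid is a-T-menable. Hence no coarse invariant of the box space characterises a-T-menability in general. We also obtain a principal \'etale groupoid that has a locally bounded proper Borel function of negative type but no continuous one (Corollary~\ref{cor:Borel}). By contrast, Renault \cite{Ren15} proved that topological amenability is a Borel property.

To prove Theorem~\ref{intro:counter}, we modify the homology covers of \cite{AGS12,Khu14}, counting some edges modulo $2$ and the others modulo $3$. Together the two counts give a coarse embedding. Power maps separate the two primes, and this shows that in every quotient the displacement of one free generator is controlled by the displacements of the others. We then twist the sequence by finitely many automorphisms. A persistent representation satisfies all the twisted inequalities at once, and these force a spectral gap.

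Our third result concerns approximating sequences, and extends \cite[Theorem~2]{QSWZ}. We call a group \emph{free-by-polycyclic} if it has a free normal subgroup, possibly of infinite rank, with virtually polycyclic quotient.

\begin{introthm}\label{intro:four}
Let $\Gamma$ be a finitely generated, non-amenable, free-by-polycyclic subgroup of $\GL_d(\overline\QQ)$. The HLS groupoids of the approximating sequences of $\Gamma$ realise all four combinations of a-T-menability and metric amenability if and only if $\Gamma$ has property FD. In particular, all four combinations occur for:
\begin{enumerate}
\item finitely generated non-amenable virtually free groups;
\item non-abelian limit groups, such as closed orientable surface groups of genus at least two;
\item fundamental groups of finite-volume hyperbolic $3$-manifolds;
\item finitely generated non-amenable one-relator groups with torsion.
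\end{enumerate}
\end{introthm}

Two of the four combinations do not need $\Gamma$ to be free-by-polycyclic (see Theorem~\ref{thm:four}). The two obstructions in the proof adapt the tensor and twisted spectral-gap estimates of \cite[Lemmas~4.8 and~4.13]{QSWZ}; the first goes back to the relative expansion of \cite{AT15,DK18}. We apply them to a free subgroup, possibly of infinite index, whose spectral gap comes from the theorem of Salehi Golsefidy and Varj\'u \cite{SGV12}. We then refine the sequence so that its box space embeds, while the images of this subgroup grow only by elementary abelian $2$-groups. Property FD for the listed groups is taken from \cite{LS04,FW26}.

\subsection*{Organisation}
Section~\ref{sec:pre} fixes notation and states the results we quote. Theorems~\ref{intro:criterion}, \ref{intro:counter} and \ref{intro:four} are proved in Sections~\ref{sec:criterion}, \ref{sec:counter} and \ref{sec:four}, respectively. Section~\ref{sec:conclusion} tabulates the examples and lists the cases we do not settle.

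\section{Preliminaries}\label{sec:pre}

Let $\maN=\{N_n\}_{n\in\NN}$ be a residual sequence of a countable group $\Gamma$. Write $\Gamma_n:=\Gamma/N_n$ and $\Gamma_\infty:=\Gamma$, with quotient maps $\pi_n:\Gamma\to\Gamma_n$. Fix an integer-valued proper length function $\ell$ on $\Gamma$, with balls $B(r)$. Give $\Gamma_n$ the quotient length $\ell_n$ and the corresponding left-invariant metric. For each $r$, the map $\pi_n$ is isometric on $B(r)$ when $n$ is large. We say that $\square_\maN(\Gamma)$ is \emph{embeddable} if it coarsely embeds into Hilbert space.

\begin{defn}
The \emph{HLS groupoid} is the bundle of groups
\[
G_\maN(\Gamma):=\bigsqcup_{n\in\NN\cup\{\infty\}}\{n\}\times\Gamma_n.
\]
Points of the finite fibres are isolated. The sets $\{(n,\pi_n(g)):m\le n\le\infty\}$, for $m\in\NN$, form a neighbourhood basis at $(\infty,g)$.
\end{defn}

\begin{defn}
A real function $\psi$ on a groupoid is of \emph{negative type} if it vanishes on units, is invariant under inversion, and satisfies $\sum_{i,j}t_it_j\psi(x_i^{-1}x_j)\le0$ whenever the $x_i$ have a common range and the real numbers $t_i$ sum to zero. It is \emph{proper} if its sublevel sets are relatively compact. A locally compact Hausdorff groupoid with compact unit space is \emph{a-T-menable} if it has a continuous proper function of negative type.
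\end{defn}

A function $\psi=(\psi_n)_{n\le\infty}$ of negative type on $G_\maN(\Gamma)$ is continuous if and only if $\psi_n(\pi_n(g))\to\psi_\infty(g)$ for all $g\in\Gamma$. It is proper if and only if for each $R$ there is a finite set $E\subseteq\Gamma$ with $\{\psi_n\le R\}\subseteq\pi_n(E)$ for all $n\le\infty$.

Call a sequence $(\varphi_n)_{n\in\NN}$ of negative-type functions on the finite groups $\Gamma_n$ \emph{effective} if $\sup_n\varphi_n(\pi_n(g))<\infty$ for all $g\in\Gamma$, and for each $R$ there is a finite set $E\subseteq\Gamma$ with $\{\varphi_n\le R\}\subseteq\pi_n(E)$ for all $n\in\NN$. Positive definite functions are always normalised to take the value $1$ at the identity.

\begin{lem}\label{lem:CE}
The following are equivalent:
\begin{enumerate}
\item $\square_\maN(\Gamma)$ is embeddable;
\item there is an effective sequence;
\item for any finite $B\subseteq\Gamma$ and $\varepsilon>0$ there is a finite $E\subseteq\Gamma$ such that, for all large $n$, some positive definite $f_n:\Gamma_n\to[0,1]$ satisfies $f_n\ge1-\varepsilon$ on $\pi_n(B)$ and $f_n\le\frac12$ outside $\pi_n(E)$.
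\end{enumerate}
\end{lem}

\begin{proof}
A coarse embedding $\Phi$ gives the effective sequence
\[
\varphi_n(x)=\frac1{|\Gamma_n|}\sum_{z\in\Gamma_n}\|\Phi(zx)-\Phi(z)\|^2.
\]
Conversely, an effective sequence gives negative-type kernels $\varphi_n(x^{-1}y)$ with uniform upper and lower control, and hence a coarse embedding \cite[Theorem~11.16]{Roe03}. For (2)~$\Rightarrow$~(3), take $f_n=e^{-t\varphi_n}$ with $t$ small. If (3) holds, then it holds for all $n$, by taking $f_n=1$ for small $n$ and enlarging $E$. Let $f_{j,n}$ be the functions given by $B=B(j)$ and $\varepsilon=2^{-j}$. Then $\varphi_n=\sum_jj(1-f_{j,n})$ is effective.
\end{proof}

The next lemma is Willett's criterion \cite[Lemma~2.7]{Wil15}, whose proof applies to residual sequences.

\begin{lem}\label{lem:Willett}
The groupoid $G_\maN(\Gamma)$ is metrically amenable if and only if
\[
\|x\|_{C^*_{\max}(\Gamma)}=\limsup_{n\to\infty}\|\lambda_n(x)\|\quad\text{for any}\quad x\in\CC[\Gamma].
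\]
\end{lem}

\begin{proof}
The maximal and reduced algebras of $G_\maN(\Gamma)$ both contain the ideal $\bigoplus_nC^*(\Gamma_n)$, so they agree if and only if their quotients by it agree. The first quotient is $C^*_{\max}(\Gamma)$. The second is the completion of $\CC[\Gamma]$ in the norm $\max\{\|\lambda_\Gamma(x)\|,\limsup_n\|\lambda_n(x)\|\}$, where $\lambda_\Gamma$ is the regular representation. The term $\|\lambda_\Gamma(x)\|$ can be dropped, because $\pi_n$ is eventually injective on each finite set.
\end{proof}

If $x\in\CC[\Gamma]$ is self-adjoint and $t=\|x\|_{\ell^1}$, then $\rho(x)\ge0$ if and only if $\|\rho(t-x)\|\le t$. This gives the following.

\begin{cor}\label{cor:positive}
Let $x\in\CC[\Gamma]$ be self-adjoint.
\begin{enumerate}
\item If $\lambda_n(x)\ge0$ for infinitely many $n$, then $\rho(x)\ge0$ for every $\maN$-persistent $\rho$.
\item If $\lambda_n(x)\ge0$ for all $n$ and $G_\maN(\Gamma)$ is metrically amenable, then $\rho(x)\ge0$ for every unitary representation $\rho$.
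\end{enumerate}
\end{cor}

A group $\Gamma$ has \emph{property FD} \cite{LS04} if its representations with finite image determine the norm of $C^*_{\max}(\Gamma)$. An approximating sequence is \emph{cofinal} if every finite-index subgroup contains one of its terms. Every finitely generated residually finite group has such a sequence. By Lemma~\ref{lem:Willett}, property FD is necessary for any HLS groupoid of $\Gamma$ to be metrically amenable, and it is sufficient when the sequence is cofinal.

Let $\Lambda$ be a group with a finite symmetric generating set $S$. Its Laplacian $\Delta=1-|S|^{-1}\sum_{s\in S}s$ satisfies
\[
\langle\rho(\Delta)v,v\rangle=\frac1{2|S|}\sum_{s\in S}\|\rho(s)v-v\|^2,
\]
and we call this number the \emph{energy} of $v$. We say that $\rho$ \emph{has gap $\delta$} if the spectrum of $\rho(\Delta)$ misses $(0,\delta)$. In that case, projecting $v$ onto the invariant vectors gives
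\begin{equation}\label{eq:gap}
\|\rho(g)v-v\|^2\le\frac4\delta\langle\rho(\Delta)v,v\rangle\quad\text{for any}\quad g\in\Lambda.
\end{equation}
The group $\Lambda$ has \emph{property $(\tau)$} for a family of finite quotients if all representations of these quotients have a common gap $\delta>0$.

We quote two results. For a group $H$, let $H^{(2)}$ be the subgroup generated by all squares.

\begin{thm}[{\cite[Theorem~1]{SGV12}}]\label{thm:SGV}
Let $\Lambda\le\GL_d(\QQ)$ be finitely generated, and suppose that the identity component of its Zariski closure is perfect. Then there is $p_0$ such that $\Lambda$ has property $(\tau)$ for its reductions modulo the square-free integers whose prime factors all exceed $p_0$.
\end{thm}

\begin{prop}[{\cite{AGS12}; see \cite[Proposition~3.10]{QSWZ}}]\label{prop:AGS}
If $\{K_n\}$ is an approximating sequence of a finitely generated free group, then $\{K_n^{(2)}\}$ is an approximating sequence with embeddable box space.
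\end{prop}

Finally, for $j\ge1$ define the \emph{power map} $T_j:\CC\to\CC$ by $T_j(re^{i\theta})=re^{ij\theta}$. The map $T_2$ is used in \cite[Lemma~4.13]{QSWZ}.

\begin{lem}\label{lem:power}
For any $z,z'\in\CC$, we have $|T_jz-T_jz'|\le j|z-z'|$ and
\[
|z-z'|\le|T_2z-T_2z'|+|T_3z-T_3z'|.
\]
\end{lem}

\begin{proof}
Write $z=re^{i\theta}$, $z'=r'e^{i\theta'}$ and $\omega=e^{i(\theta-\theta')}$. Then
\[
|T_jz-T_jz'|^2=(r-r')^2+rr'|\omega^j-1|^2.
\]
Now use $|\omega^j-1|\le j|\omega-1|$ and $|\omega-1|=|\omega^3-\omega^2|\le|\omega^3-1|+|\omega^2-1|$.
\end{proof}

We use these maps in the following setting. If $Z$ is an abelian normal subgroup of a finite group $H$, then $\ell^2(H)$ is the orthogonal sum of the subspaces
\begin{equation}\label{eq:isotypic}
\ell^2(H)_\sigma:=\{f:f(xe)=\sigma(e)f(x)\text{ for all }x\in H,\ e\in Z\},\qquad\sigma\in\widehat Z.
\end{equation}
Each of them is invariant under left translation. Composition with $T_j$ preserves norms, commutes with left translation, and maps $\ell^2(H)_\sigma$ into $\ell^2(H)_{\sigma^j}$.

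\section{A-T-menability and coarse embeddability}\label{sec:criterion}

In this section we prove Theorem~\ref{intro:criterion}. Recall that a \emph{$C_0$-representation} is a unitary representation whose matrix coefficients vanish at infinity.

\begin{thm}\label{thm:criterion}
For a residual sequence $\maN$ of a countable group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $G_\maN(\Gamma)$ is a-T-menable;
\item $\square_\maN(\Gamma)$ is embeddable, and $\Gamma$ has an $\maN$-persistent $C_0$-representation with almost invariant vectors.
\end{enumerate}
If $\lim_n\|\lambda_n(x)\|$ exists for every $x\in\CC[\Gamma]$, then they are also equivalent to:
\begin{enumerate}
\item[(3)] $\square_\maN(\Gamma)$ is embeddable.
\end{enumerate}
\end{thm}

We first express persistence in terms of positive definite functions.

\begin{lem}\label{lem:persistent}
Let $f$ be a positive definite function on $\Gamma$. Its GNS representation is $\maN$-persistent if and only if there are positive definite functions $f_n$ on $\Gamma_n$ with $f_n\circ\pi_n\to f$ pointwise.
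\end{lem}

\begin{proof}
Regard positive definite functions as linear functionals on $\CC[\Gamma]$. If such $f_n$ exist, then for $x,z\in\CC[\Gamma]$ we have
\[
f(z^*x^*xz)=\lim_nf_n(z^*x^*xz)\le\liminf_n\|\lambda_n(x)\|^2\cdot f(z^*z).
\]
Hence the GNS representation is persistent.

Conversely, assume persistence. Fix a finite symmetric set $B\subseteq\Gamma$. Let $P_n\subseteq\ell^\infty(B)$ be the compact convex set of restrictions of positive definite functions pulled back from $\Gamma_n$. By a diagonal argument, it suffices to show that $\operatorname{dist}(f|_B,P_n)\to0$.

Suppose that this distance is at least $\varepsilon>0$ for infinitely many $n$. For these $n$, the Hahn--Banach theorem gives $x_n\in\ell^1(B)$ of norm one with
\[
\re f(x_n)\ge\varepsilon+\sup_{f'\in P_n}\re f'(x_n).
\]
The element $z_n:=1+\frac12(x_n+x_n^*)$ is positive in every unitary representation, so $f(z_n)\ge\varepsilon+\|\lambda_n(z_n)\|$. A limit point $z$ of the $z_n$ then satisfies $f(z)\ge\varepsilon+\liminf_n\|\lambda_n(z)\|$, which contradicts persistence.
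\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
``(1) $\Rightarrow$ (2)'': Let $\psi$ be a continuous proper function of negative type. Then $(\psi_n)_{n\in\NN}$ is effective, so the box space is embeddable. For $j\in\NN$, the function $e^{-\psi_\infty/j}$ vanishes at infinity and is the pointwise limit of the functions $e^{-\psi_n/j}\circ\pi_n$. By Lemma~\ref{lem:persistent}, the direct sum over $j$ of the GNS representations is persistent. It is a $C_0$-representation with almost invariant vectors.

``(2) $\Rightarrow$ (1)'': Taking real parts of matrix coefficients, choose real positive definite functions $f_j\in c_0(\Gamma)$ with $1-f_j<2^{-j}$ on $B(j)$. By Lemma~\ref{lem:persistent}, each $f_j$ is a pointwise limit of real positive definite functions $f_{j,n}$ on $\Gamma_n$. For each $j$, replace finitely many $f_{j,n}$ by the constant $1$, so that $1-f_{j,n}\le2^{-j}$ on $\pi_n(B(j))$ for all $n$. Put
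\[
\theta_n:=\sum_j(1-f_{j,n})\quad\text{and}\quad\theta_\infty:=\sum_j(1-f_j).
\]
These functions are of negative type. At each $g\in\Gamma$ the series converge uniformly in $n$, so $\theta_n(\pi_n(g))\to\theta_\infty(g)$. Moreover, $\theta_\infty$ is proper, since each $f_j$ vanishes at infinity.

We now add a small term to obtain properness on the finite fibres, with weights chosen as in \cite[Lemma~3.8]{QSWZ}. Let $(\varphi_n)$ be effective. There is a non-decreasing unbounded function $h\ge0$ with $\varphi_n\ge h\circ\ell_n$ for all $n$. Let $r_n$ be the largest integer $r\in[0,n]$ such that $\theta_n\circ\pi_n\ge\theta_\infty-1$ on $B(r)$. Then $r_n\to\infty$. Define
\[
\psi_n:=\theta_n+\frac{\varphi_n}{\sqrt{1+h(r_n)}}\quad\text{and}\quad\psi_\infty:=\theta_\infty.
\]
This is a continuous function of negative type. Suppose that $\psi_n(x)\le R$, and let $g$ be a shortest lift of $x$. If $\ell(g)\le r_n$, then $\theta_\infty(g)\le R+1$. If $\ell(g)>r_n$, then $h(\ell(g))/\sqrt{1+h(\ell(g))}\le R$. In both cases $g$ lies in a finite set that depends only on $R$. Hence $\psi$ is proper.

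``(3) $\Rightarrow$ (2)'', when the limits exist: Let $(\varphi_n)$ be effective. Along a subsequence, $\varphi_n\circ\pi_n$ converges pointwise to a function $\varphi_\infty\ge h\circ\ell$, with $h$ as above. So the HLS groupoid of this subsequence is a-T-menable, and the subsequence satisfies (2). Since the limits exist, it has the same persistent representations as $\maN$.
\end{proof}

\section{Coarse embeddability does not imply a-T-menability}\label{sec:counter}

The following is the full statement of Theorem~\ref{intro:counter}.

\begin{thm}\label{thm:counter}
Let $F$ be a free group of finite rank $k\ge6$. There are an approximating sequence $\maN=\{N_n\}$ of $F$ and automorphisms $\beta_n$ of $F$, ranging over a finite set, such that the residual sequence $\maN':=\{\beta_n(N_n)\}$ has the following properties:
\begin{enumerate}
\item $\square_\maN(F)$ and $\square_{\maN'}(F)$ are coarsely equivalent and embeddable;
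\item every continuous function of negative type on $G_{\maN'}(F)$ is bounded on the fibre at infinity;
\item $G_{\maN'}(F)$ is not metrically amenable.
\end{enumerate}
\end{thm}

\subsection{A mixed homology cover}
Write $F=L_a*L_b$, where $L_a$ has basis $a_1,a_2,a_3$ and $L_b$ has basis $b_1,\dots,b_{k-3}$. Let $\ell$ be the word length in this basis. We construct $\maN$ in three steps.

First, embed each of $L_a$ and $L_b$ in $\SL_2(\ZZ)$. The subgroups $\langle a_1,a_2\rangle$ and $\langle b_1,b_2\rangle$ are Zariski dense in $\SL_2$. By strong approximation \cite{MVW84}, each of them maps onto $\SL_2(\ZZ/q\ZZ)$ whenever all prime factors of $q$ are large. Let $q_n$ be the product of the first $n$ primes above a sufficiently large bound, and let $Q_{a,n}$ and $Q_{b,n}$ be the reductions of $L_a$ and $L_b$ modulo $q_n$. Then $Q_{a,n}$ is already generated by $a_1,a_2$, and $Q_{b,n}$ by $b_1,b_2$. By Theorem~\ref{thm:SGV} and \eqref{eq:gap}, there is a constant $\kappa$ such that
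\begin{equation}\label{eq:kappa}
\begin{aligned}
\|\rho(a_3)v-v\|&\le\kappa\max_{i=1,2}\|\rho(a_i)v-v\|,\\
\|\rho'(b_3)v'-v'\|&\le\kappa\max_{i=1,2}\|\rho'(b_i)v'-v'\|
\end{aligned}
\end{equation}
for all $n$, all unitary representations $\rho$ of $Q_{a,n}$ and $\rho'$ of $Q_{b,n}$, and all vectors $v,v'$.

Second, the free product $P_n:=Q_{a,n}*Q_{b,n}$ is a residually finite quotient of $F$. Choose a finite quotient $Q_n=F/K_n$ of $P_n$ such that
\begin{equation}\label{eq:inj}
P_n\to Q_n\text{ is injective on the elements with at most $n$ syllables.}
\end{equation}
As $P_{n-1}$ is a quotient of $P_n$, we can arrange that $K_n\subseteq K_{n-1}$. Then $\{K_n\}$ is an approximating sequence of $F$. We regard $Q_{a,n}$ and $Q_{b,n}$ as subgroups of $Q_n$.

Third, let $X_n$ be the Cayley graph of $Q_n$, with an edge from $x$ to $xs$ for each basis element $s$. Let $E_a$ and $E_b$ be the sets of edges labelled by the $a_i$ and by the $b_i$, respectively. An element $g\in F$ traces a path from the identity, and hence an integral $1$-chain. Let $c_a(g)$ be the restriction of this chain to $E_a$, reduced modulo $3$. Let $c_b(g)$ be its restriction to $E_b$, reduced modulo $2$. Then
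\[
F\longrightarrow\big((\ZZ/3\ZZ)^{E_a}\oplus(\ZZ/2\ZZ)^{E_b}\big)\rtimes Q_n,\qquad g\longmapsto(c_a(g),c_b(g),gK_n)
\]
is a homomorphism, and we define $N_n$ to be its kernel. We have $N_n\subseteq K_n$, and pushing chains forward along $X_{n+1}\to X_n$ shows that $N_{n+1}\subseteq N_n$. Thus $\maN$ is an approximating sequence. As before, write $\Gamma_n=F/N_n$.

\begin{lem}\label{lem:embeds}
The box space $\square_\maN(F)$ is embeddable.
\end{lem}

\begin{proof}
Put $\varphi_n(gN_n):=|\supp c_a(g)|+|\supp c_b(g)|$. Then $\varphi_n(g^{-1}g'N_n)$ is the Hamming distance between the chains of $g$ and $g'$, so $\varphi_n$ is of negative type. Also $\varphi_n\le\ell_n$. By Lemma~\ref{lem:CE}, it suffices to show that for each $R\in\NN$ and all large $n$,
\[
\varphi_n(gN_n)\le R\quad\Longrightarrow\quad\ell_n(gN_n)\le R.
\]
Take $n\ge4R+1$ so large that the non-trivial elements of $L_a$ and $L_b$ of length at most $2R$ remain non-trivial in $Q_{a,n}$ and $Q_{b,n}$.

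Let $Y$ be the graph with vertex set $Q_n/Q_{a,n}$ and edge set $E_b$, obtained from $X_n$ by collapsing the edges in $E_a$. Consider a path without backtracking in $Y$, of length $m\le2R$, from the base vertex to $xQ_{a,n}$. It expresses $x$ as the image of an element
\[
p=u_0s_1u_1\cdots s_mu_m\in P_n,\qquad u_j\in Q_{a,n},\quad s_j\in\{b_i^{\pm1}\},
\]
where $s_{j+1}\ne s_j^{-1}$ whenever $0<j<m$ and $u_j=1$. After deleting the trivial $u_j$, the maximal runs of letters $s_j$ are reduced words, and so are non-trivial in $Q_{b,n}$. Therefore $p$ has at most $2m+1$ syllables, and its $Q_{b,n}$-syllables are represented by words of total length $m$. In particular, $p\ne1$ if $m\ge1$. By \eqref{eq:inj} and vertex-transitivity, $Y$ has no cycle of length at most $2R$.

Now suppose that $\varphi_n(gN_n)\le R$. As a chain in $Y$, $c_b(g)$ is supported on a forest, and its boundary is the difference of the vertex $gQ_{a,n}$ and the base vertex. Hence it is the chain of a simple path between these two vertices. So $gK_n$ is the image of some $p\in P_n$ with at most $2R+1$ syllables, whose $Q_{b,n}$-syllables are represented by words of total length $|\supp c_b(g)|$.

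The same argument applies with $a$ and $b$ exchanged. It shows that $gK_n$ is also the image of some $p'\in P_n$ with at most $2R+1$ syllables, whose $Q_{a,n}$-syllables are represented by words of total length $|\supp c_a(g)|$. By \eqref{eq:inj}, $p=p'$. Uniqueness of normal forms now gives $g'\in F$ with $\ell(g')\le R$ and $g'K_n=gK_n$.

The chain $c_b(g)-c_b(g')$ has zero boundary in $Y$ and is supported on at most $2R$ edges, so it vanishes. Likewise $c_a(g)=c_a(g')$. Thus $gN_n=g'N_n$, and $\ell_n(gN_n)\le R$.
\end{proof}

We now change basis. Put $y:=a_3$ and $z:=a_3b_3$, and let $A$ be the subgroup generated by $a_1$, $a_2$, $z$ and the $b_i$ with $i\ne3$. Then $F=A*\langle y\rangle$. Let $S$ consist of these generators of $A$ and their inverses, and let $\Delta_A\in\CC[A]$ be the corresponding Laplacian.

\begin{lem}\label{lem:control}
There is $C>0$ such that $\lambda_n\big((1-y)^*(1-y)\big)\le C\lambda_n(\Delta_A)$ for all $n$.
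\end{lem}

\begin{proof}
For $f\in\ell^2(\Gamma_n)$ and $g\in F$, write $D_g(f):=\|\lambda_n(g)f-f\|$. Decompose $\ell^2(\Gamma_n)$ as in \eqref{eq:isotypic}, using the abelian normal subgroup $Z=K_n/N_n$. It suffices to prove the inequality on each summand. So let $f\in\ell^2(\Gamma_n)_\sigma$, and put $D:=\max_{s\in S}D_s(f)$.

The subgroups $Z_3:=\{e\in Z:e^3=1\}$ and $Z_2:=\{e\in Z:e^2=1\}$ are normal in $\Gamma_n$. The function $T_3f$ is constant on cosets of $Z_3$, and $T_2f$ is constant on cosets of $Z_2$.

An element $g$ of the kernel of $L_a\to Q_{a,n}$ lies in $K_n$ and has $c_b(g)=0$, so its image lies in $Z_3$. Hence $L_a$ acts on $\ell^2(\Gamma_n/Z_3)$ through $Q_{a,n}$. By \eqref{eq:kappa} and Lemma~\ref{lem:power},
\[
D_y(T_3f)\le3\kappa D.
\]
In the same way, $L_b$ acts on $\ell^2(\Gamma_n/Z_2)$ through $Q_{b,n}$, so $D_{b_3}(T_2f)\le2\kappa D$. Since $y=zb_3^{-1}$, this gives
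\[
D_y(T_2f)\le D_z(T_2f)+D_{b_3}(T_2f)\le(2+2\kappa)D.
\]
The second inequality of Lemma~\ref{lem:power} now yields $D_y(f)\le(2+5\kappa)D$. Since $D^2\le2|S|\langle\lambda_n(\Delta_A)f,f\rangle$, we can take $C=2|S|(2+5\kappa)^2$.
\end{proof}

\subsection{Twisting by automorphisms}
For $w\in A$, let $\alpha_w$ be the automorphism of $F$ that fixes $A$ pointwise and sends $y$ to $yw$. Fix an integer $m>2C$, and let $W\subseteq A$ be the ball of radius $m$ with respect to $S$. Choose a sequence $(w_n)$ in $W$ that takes each value infinitely often, and put $\beta_n:=\alpha_{w_n}$. Since $W$ is finite, $\maN'=\{\beta_n(N_n)\}$ is a residual sequence.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
(1) The maps $\beta_n$ induce uniformly bi-Lipschitz isomorphisms $F/N_n\to F/\beta_n(N_n)$. Now apply Lemma~\ref{lem:embeds}.

(2) By Lemma~\ref{lem:control}, the element
\[
x_w:=C\Delta_A-(1-yw)^*(1-yw)
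\]
acts positively on $\ell^2(F/\beta_n(N_n))$ whenever $w_n=w$. Let $\rho$ be an $\maN'$-persistent representation. By Corollary~\ref{cor:positive}(1), $\rho(x_w)\ge0$ for every $w\in W$, including $w=1$. So for every vector $v$ and every $w\in W$,
\[
\|\rho(w)v-v\|^2\le\big(\|\rho(y)v-v\|+\|\rho(yw)v-v\|\big)^2\le4C\langle\rho(\Delta_A)v,v\rangle.
\]
We deduce a spectral gap by the random-walk argument used in \cite{Sil03}. Averaging over $w=s_1\cdots s_m$ with $(s_1,\dots,s_m)\in S^m$ gives
\[
1-\big(1-\rho(\Delta_A)\big)^m\le2C\rho(\Delta_A).
\]
Hence every $t$ in the spectrum of $\rho(\Delta_A)$ satisfies $1-(1-t)^m\le2Ct$. As $m>2C$, this fails on an interval $(0,\eta)$, where $\eta>0$ depends only on $m$ and $C$. So $\rho|_A$ has gap $\eta$. Since $\rho(x_1)\ge0$, every $A$-invariant vector is $F$-invariant. As in \eqref{eq:gap}, we obtain
\[
\|\rho(g)v-v\|^2\le\frac4\eta\langle\rho(\Delta_A)v,v\rangle\quad\text{for any}\quad g\in F.
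\]

Let $\psi$ be a continuous function of negative type on $G_{\maN'}(F)$. For $t>0$, the GNS representation of $e^{-t\psi_\infty}$ is persistent by Lemma~\ref{lem:persistent}. Applied to its cyclic vector, the last inequality reads
\[
1-e^{-t\psi_\infty(g)}\le\frac2{\eta|S|}\sum_{s\in S}\big(1-e^{-t\psi_\infty(s)}\big).
\]
Dividing by $t$ and letting $t\to0$ gives $\psi_\infty(g)\le\frac2\eta\max_{s\in S}\psi_\infty(s)$ for all $g\in F$.

(3) On $\ell^2(F/\beta_n(N_n))$, the element $x_{w_n}$ is positive, and $w_n$ is a product of at most $m$ elements of $S$. By the triangle inequality, there is $C'$ such that $C'\Delta_A-(1-y)^*(1-y)$ acts positively for every $n$. However, the character that is trivial on $A$ and sends $y$ to $-1$ takes the value $-4$ on this element. Now apply Corollary~\ref{cor:positive}(2).
\end{proof}

The failure of a-T-menability survives the removal of isotropy. For metric amenability, principal versions of HLS groupoids were constructed by Alekseev and Finn-Sell \cite{AFS18}. Our sequence is not nested, so we use spaces of colourings.

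\begin{cor}\label{cor:Borel}
There is a second countable, principal, Hausdorff \'etale groupoid with compact totally disconnected unit space such that:
\begin{enumerate}
\item it has a proper Borel function of negative type that is bounded on compact sets;
\item its unit space is a finite union of closed invariant sets, over each of which it is a-T-menable;
\item it is not a-T-menable.
\end{enumerate}
\end{cor}

\begin{proof}
The groupoid $G:=G_{\maN'}(F)$ satisfies (1)--(3). For (1), extend an effective sequence to the fibre at infinity by a pointwise limit along a subsequence. For (2), use the closed sets $\{n:w_n=w\}\cup\{\infty\}$ for $w\in W$. Over each of them, $G$ is the HLS groupoid of an approximating sequence with embeddable box space, so Theorem~\ref{thm:criterion} applies.

Write $\Gamma'_n$ for the fibres of $G$, and put $\Omega:=\prod_{r\ge1}\{1,\dots,|B(r)|\}$. For $n\le\infty$, let $\Omega_n$ be the set of maps $c=(c_r)_r:\Gamma'_n\to\Omega$ such that $c_r(x)\ne c_r(x')$ whenever $0<d(x,x')\le r$. The group $\Gamma'_n$ acts freely on $\Omega_n$ by translation. Pulling the maps $c$ back to $F$ identifies $X:=\bigsqcup_{n\le\infty}\Omega_n$ with a closed subset of $(\NN\cup\{\infty\})\times\Omega^F$. Thus $G\ltimes X$ is a principal groupoid of the required kind. The projection $G\ltimes X\to G$ is proper, so (1) and (2) pass to $G\ltimes X$.

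For (3), we construct invariant probability measures $\mu_n$ on $\Omega_n$ that converge weakly to $\mu_\infty$ in $X$. Give the points of $\Gamma'_n$ independent uniform labels in $[0,1]$. Let $c_r(x)$ be the least colour not given to a point that has a smaller label and lies within distance $r$ of $x$. The probability that $x$ starts a chain of $j$ steps of length at most $r$ with decreasing labels is at most $|B(r)|^j/j!$. Outside this event, $c_r(x)$ is determined by the labels within distance $rj$ of $x$. So $c$ is almost surely well defined, and its law $\mu_n$ is invariant. Since balls of any fixed radius in $\Gamma'_n$ eventually agree with those in $F$, we have $\mu_n\to\mu_\infty$.

If $\Psi$ were a continuous proper function of negative type on $G\ltimes X$, then $\psi_n(x):=\int\Psi(x,c)\,d\mu_n(c)$ would be one on $G$. This contradicts Theorem~\ref{thm:counter}.
\end{proof}

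\section{A-T-menability vs metric amenability}\label{sec:four}

In this section all sequences are approximating. By Theorem~\ref{thm:criterion}, a-T-menability of the HLS groupoid is then the same as embeddability of the box space.

\begin{thm}\label{thm:four}
Let $\Gamma$ be a finitely generated non-amenable subgroup of $\GL_d(\overline\QQ)$. Among the HLS groupoids of its approximating sequences:
\begin{enumerate}
\item there is one that is neither a-T-menable nor metrically amenable;
\item there is one that is metrically amenable but not a-T-menable if and only if $\Gamma$ has property FD.
\end{enumerate}
If $\Gamma$ is also free-by-polycyclic, then:
\begin{enumerate}
\item[(3)] there is one that is a-T-menable but not metrically amenable;
\item[(4)] there is one with both properties if and only if $\Gamma$ has property FD.
\end{enumerate}
\end{thm}

\subsection{Property \texorpdfstring{$(\tau)$}{(tau)} for a subgroup}
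Both obstructions come from the following lemma.

\begin{lem}\label{lem:tau}
Let $\Gamma\le\GL_d(\overline\QQ)$ be finitely generated, and let $N\le\Gamma$ be a non-abelian free subgroup. There are a finitely generated non-abelian subgroup $\Lambda\le N$ and an approximating sequence $\maK=\{K_n\}$ of $\Gamma$ such that $\Lambda$ has property $(\tau)$ for the quotients $\Lambda/(\Lambda\cap K_n)$.
\end{lem}

\begin{proof}
By restriction of scalars, we may assume that $\Gamma\le\GL_{d'}(\QQ)$. Among the finitely generated non-abelian subgroups of $N$, choose $\Lambda$ whose Zariski closure $\mathbf L$ has least dimension. After passing to a finite-index subgroup of $\Lambda$, we may assume that $\mathbf L$ is connected. The group $[\Lambda,\Lambda]$ contains a finitely generated non-abelian subgroup, whose Zariski closure lies in $[\mathbf L,\mathbf L]$. By minimality, $[\mathbf L,\mathbf L]=\mathbf L$. Let $K_n$ be the kernel of the reduction of $\Gamma$ modulo the product of the first $n$ primes above a sufficiently large bound, and apply Theorem~\ref{thm:SGV}.
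\end{proof}

In the next two propositions, $\Gamma$, $\Lambda$ and $\maK$ are as in Lemma~\ref{lem:tau}. Fix a finite symmetric generating set $S$ of $\Lambda$, with Laplacian $\Delta$. Write $Q_n:=\Lambda/(\Lambda\cap K_n)$, and let $\delta>0$ be a common gap for the representations of all $Q_n$.

\begin{prop}\label{prop:notMA}
Let $\maM=\{M_n\}$ be an approximating sequence of $\Gamma$ such that $(\Lambda\cap K_n)^{(2)}\subseteq M_n\subseteq K_n$ for all $n$. Then $G_\maM(\Gamma)$ is not metrically amenable.
\end{prop}

\begin{proof}
For a character $\chi$ of $\Lambda$, put $x_\chi:=\sum_{s\in S}(s-\chi(s))^*(s-\chi(s))$. Since $\Lambda$ is free, we can choose $\chi$ so that the value $t$ of the character $\chi^2$ on $\Delta$ lies in $(0,\delta)$.

There is $c>0$ such that $x_{\chi^2}\ge c$ in every representation of every $Q_n$. Otherwise there would be unit vectors $v_j$ in such representations $\rho_j$ with $\|\rho_j(s)v_j-\chi(s)^2v_j\|\to0$ for all $s\in S$. Then $\|\rho_j(\Delta)v_j-tv_j\|\to0$, which contradicts the gap.

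We lift this bound as in \cite[Lemma~4.13]{QSWZ}. Put $H:=\Lambda/(\Lambda\cap M_n)$. The kernel $Z$ of $H\to Q_n$ has exponent at most $2$. If $f\in\ell^2(H)_\sigma$, then $T_2f$ is constant on cosets of $Z$, and $T_2(\chi(s)f)=\chi(s)^2T_2f$. By Lemma~\ref{lem:power},
\[
4\langle x_\chi f,f\rangle\ge\langle x_{\chi^2}T_2f,T_2f\rangle\ge c\|f\|^2.
\]
So $x_\chi-c/4$ is positive on $\ell^2(H)$. It is therefore positive on $\ell^2(\Gamma/M_n)$, which is a multiple of $\ell^2(H)$ as a representation of $\Lambda$. However, $x_\chi$ has a non-zero kernel in the representation of $\Gamma$ induced from $\chi$. Now apply Corollary~\ref{cor:positive}(2).
\end{proof}

\begin{prop}\label{prop:notCE}
The box space $\square_\maK(\Gamma)$ is not embeddable. Moreover, for every approximating sequence $\{W_i\}$ of $\Gamma$, there is an approximating sequence $\maM=\{M_i\}$ with $M_i\subseteq W_i$ whose box space is not embeddable.
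\end{prop}

\begin{proof}
Every negative-type function on a finite group has the form $g\mapsto\|\rho(g)v-v\|^2$ for some unitary representation $\rho$ and vector $v$. By \eqref{eq:gap}, an effective sequence for $\maK$ would be uniformly bounded on the subgroups $Q_n$. This is impossible, since $|Q_n|\to\infty$.

Let $\mathcal I$ be the set of classes of irreducible representations of $\Lambda$ that factor through some $Q_n$. We claim that $\mathcal I$ has only finitely many members of each dimension. Otherwise, by compactness, there are inequivalent $\rho,\rho'\in\mathcal I$ on the same space with $\|\rho(s)-\rho'(s)\|^2<\delta$ for all $s\in S$. The representation $T\mapsto\rho(g)T\rho'(g)^*$ on Hilbert--Schmidt operators factors through some $Q_n$ and has no non-zero invariant vector. But the normalised identity operator has energy less than $\delta$, a contradiction.

Next, let $\rho\in\mathcal I$, and let $\sigma$ be any unitary representation of $\Lambda$ with $2\dim\sigma\le\dim\rho$. We claim that
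\begin{equation}\label{eq:tensor}
(\rho\otimes\overline\sigma)(\Delta)\ge\delta/4.
\end{equation}
The argument is that of \cite[Lemma~4.8]{QSWZ}. View a unit vector as a Hilbert--Schmidt operator $T$, on which $g$ acts by $\rho(g)T\sigma(g)^*$. The operator $|T^*|=(TT^*)^{1/2}$ has Hilbert--Schmidt norm $1$ and rank at most $\frac12\dim\rho$, so its squared distance from the scalars is at least $\frac12$. By Schur's lemma and the gap, its energy in $\rho\otimes\overline\rho$ is at least $\delta/2$. The map $T\mapsto|T^*|$ is equivariant, and it is $\sqrt2$-Lipschitz for the Hilbert--Schmidt norm by \cite[Theorem~1]{AY81}. So $T$ has energy at least $\delta/4$.

We now define $M_i$ recursively, starting from $M_0=\Gamma$. Put $U:=W_i\cap M_{i-1}$ and $R:=\Lambda/(\Lambda\cap U)$. Choose $m$ such that all members of $\mathcal I$ of dimension at most $2|R|$ factor through $Q_m$. Choose $g_i\in\Lambda\cap U\cap K_m$ with $\ell(g_i)\ge i$, and then choose $n$ such that $g_i$ has length at least $i$ in $\Gamma/K_n$. Set $M_i:=U\cap K_n$.

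The group $H:=\Lambda/(\Lambda\cap M_i)$ embeds in $Q_n\times R$. So each irreducible representation of $H$ is contained in some $\rho\otimes\overline\sigma$, where $\rho\in\mathcal I$ and $\sigma$ is an irreducible representation of $R$. If $\dim\rho\le2|R|$, then $g_i$ acts trivially. Otherwise \eqref{eq:tensor} holds. In both cases $(1-g_i)^*(1-g_i)\le\frac{16}\delta\Delta$. Hence every negative-type function $\varphi$ on $\Gamma/M_i$ satisfies
\[
\varphi(g_iM_i)\le\frac8\delta\max_{s\in S}\varphi(sM_i).
\]
Since $g_i$ has length at least $i$ in $\Gamma/M_i$, there is no effective sequence for $\maM$.
\end{proof}

\subsection{Embeddable refinements}
The next proof averages over F\o lner sets, as in the extension theorems of Dadarlat and Guentner \cite{DG03} and Khukhro \cite{Khu12}. The lower bound on $M_n$ is what allows us to combine it with Proposition~\ref{prop:notMA}.

\begin{prop}\label{prop:refine}
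Let $\Gamma$ be finitely generated, with a free normal subgroup $N$ such that $\Gamma/N$ is virtually polycyclic. For every approximating sequence $\{K_n\}$ of $\Gamma$, there is an approximating sequence $\maM=\{M_n\}$ with embeddable box space such that
\[
(N\cap K_n)^{(2)}\subseteq M_n\subseteq K_n\quad\text{for any}\quad n\in\NN.
\]
\end{prop}

\begin{proof}
Write $N$ as the union of a non-decreasing sequence of finitely generated free factors $\Lambda_j$. Put $D_n:=(N\cap K_n)^{(2)}$, a normal subgroup of $\Gamma$. By the Kurosh subgroup theorem, $\Lambda_j\cap K_n$ is a free factor of $N\cap K_n$, and hence a retract. Therefore
\begin{equation}\label{eq:window}
\Lambda_j\cap D_n=(\Lambda_j\cap K_n)^{(2)}.
\end{equation}
In particular, $\Lambda_j$ has finite image in $\Gamma/D_n$.

The group $\Gamma/D_n$ is finitely generated, and its quotient by the abelian normal subgroup $(N\cap K_n)/D_n$ is virtually polycyclic. Such groups are residually finite, by the theorem of Jategaonkar and Roseblade \cite{Jat74,Ros76}. The group $\Gamma/N$ is residually finite as well. So, starting from $M_0=\Gamma$, we can choose finite-index normal subgroups $M_n$ with
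\[
D_n\subseteq M_n\subseteq K_n\cap M_{n-1},\qquad\Lambda_n\cap M_n=\Lambda_n\cap D_n,\qquad B(n)\cap M_nN\subseteq N.
\]

We verify condition (3) of Lemma~\ref{lem:CE}. Let $B\subseteq\Gamma$ be finite and let $0<\varepsilon<1$. As $\Gamma/N$ is amenable, there is a non-empty finite set $J\subseteq\Gamma$, with elements distinct modulo $N$, such that
\[
|\{v\in J:gv\in JN\}|\ge(1-\varepsilon)|J|\quad\text{for any}\quad g\in B.
\]
Choose $j$ such that $B':=J^{-1}BJ\cap N$ lies in $\Lambda_j$. By \eqref{eq:window}, for $n\ge j$ the image of $\Lambda_j$ in $\Gamma/M_n$ is $\Lambda_j/(\Lambda_j\cap K_n)^{(2)}$. Apply Proposition~\ref{prop:AGS} and Lemma~\ref{lem:CE} to these images. We obtain a finite set $E\subseteq\Lambda_j$ and, for large $n$, positive definite functions $f_n:\pi_n(\Lambda_j)\to[0,1]$ with $f_n\ge1-\varepsilon$ on $\pi_n(B')$ and $f_n\le\frac12$ outside $\pi_n(E)$.

Extend $f_n$ by zero to a positive definite function on $\Gamma/M_n$, and define
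\[
\tilde f_n(x):=\frac1{|J|}\sum_{u,v\in J}f_n\big(\pi_n(u)^{-1}x\,\pi_n(v)\big).
\]
If $f_n=\langle\rho(\cdot)\xi,\xi\rangle$, then $\tilde f_n$ is the coefficient of the vector $|J|^{-1/2}\sum_{v\in J}\rho(v)\xi$. For large $n$, the elements of $J$ are distinct modulo $M_nN$, so for each $x$ and $v$ at most one $u$ contributes to the sum. It follows that $\tilde f_n$ is positive definite, with $\tilde f_n(1)=1$ and values in $[0,1]$. Moreover, $\tilde f_n\ge(1-\varepsilon)^2$ on $\pi_n(B)$, and $\tilde f_n\le\frac12$ outside $\pi_n(JEJ^{-1})$.
\end{proof}

\subsection{The four combinations}
We can now assemble the examples.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By the Tits alternative, $\Gamma$ has a non-abelian free subgroup $N$. If $\Gamma$ is free-by-polycyclic, take $N$ to be its free normal subgroup, which is non-abelian because $\Gamma$ is non-amenable. Let $\Lambda\le N$ and $\maK$ be given by Lemma~\ref{lem:tau}.

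By Propositions~\ref{prop:notMA} and~\ref{prop:notCE}, the sequence $\maK$ proves (1). For (3), apply Proposition~\ref{prop:refine} to $\maK$. The resulting sequence has an embeddable box space and satisfies the hypothesis of Proposition~\ref{prop:notMA}.

Property FD is necessary in (2) and (4) by Lemma~\ref{lem:Willett}. Conversely, suppose that it holds, and take a cofinal approximating sequence. Refine it by Proposition~\ref{prop:notCE} for (2), and by Proposition~\ref{prop:refine} for (4). Both refinements are cofinal, so their HLS groupoids are metrically amenable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:four}]
The equivalence follows from Theorem~\ref{thm:four}. All the listed groups are non-amenable and have property FD \cite[Theorem~1.2]{FW26}. It remains to see that they are linear over $\overline\QQ$ and free-by-polycyclic. Both properties pass to finite-index overgroups, the first by induction of representations and the second by taking normal cores. This settles the virtually free case.

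Limit groups and one-relator groups with torsion are virtually special \cite{Wis21}, and hence linear over $\ZZ$. Limit groups are free-by-nilpotent \cite{Koc10}, and one-relator groups with torsion are virtually free-by-cyclic \cite{KL24}.

The fundamental group of a finite-volume hyperbolic $3$-manifold is linear over $\overline\QQ$ by rigidity. It has a finite-index subgroup $\Sigma\rtimes\ZZ$, where $\Sigma$ is a finitely generated free group or a closed hyperbolic surface group \cite{Ago13,Wis21}. The subgroup $[\Sigma,\Sigma]$ is free and normal in $\Sigma\rtimes\ZZ$, with polycyclic quotient.
\end{proof}

\begin{rem}\label{rem:hypothesis}
Theorem~\ref{thm:four}(1) does not extend to all countable non-amenable residually finite groups. Let $\{W_n\}$ be a cofinal approximating sequence of $F=\FF_2$. Let $F$ act on $V_n:=\mathrm{Alt}(5)^{F/W_n}$ by permuting coordinates, and put $\Gamma:=(\bigoplus_nV_n)\rtimes F$. Write $V_{\le n}:=\bigoplus_{j\le n}V_j$ and $\Gamma_{\le n}:=V_{\le n}\rtimes F$. The finite quotients $V_{\le n}\rtimes F/W_n$ show that $\Gamma$ is residually finite.

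Let $\{M_i\}$ be any approximating sequence of $\Gamma$. Given $n$, we have $M_i\cap V_{\le n}=\{1\}$ for large $i$. Then $M_i$ centralises $V_{\le n}$, so $M_i\cap\Gamma_{\le n}\subseteq W_n$. Hence $\{M_i\}$ restricts to a cofinal sequence of every $\Gamma_{\le j}$. These groups are virtually free, so they have property FD, and their union is $\Gamma$. By Lemma~\ref{lem:Willett}, the HLS groupoid of $\{M_i\}$ is metrically amenable.
\end{rem}

\section{Conclusion}\label{sec:conclusion}

For residual sequences, embeddability of the box space, a-T-menability and metric amenability are three different properties. The second implies the first, which leaves six possible combinations. Table~\ref{tab:six} shows that all six occur over $\FF_k$ for every $k\ge6$.

For the last row, alternate the terms of $\maN'$ with those of a sequence from the first row. The box space is embeddable by Lemma~\ref{lem:CE}, and the groupoid is metrically amenable by Lemma~\ref{lem:Willett}. It is not a-T-menable, because it contains $G_{\maN'}(\FF_k)$ as a closed subgroupoid.

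\begin{table}[htbp]
\centering
\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{ccccl}
\hline
Embeddable & A-T-menable & Metrically amenable & Nested & Reference\\
\hline
Yes & Yes & Yes & Yes & Thm.~\ref{thm:four}(4)\\
Yes & Yes & No & Yes & Thm.~\ref{thm:four}(3)\\
No & No & Yes & Yes & Thm.~\ref{thm:four}(2)\\
No & No & No & Yes & Thm.~\ref{thm:four}(1)\\
Yes & No & No & No & Thm.~\ref{thm:counter}\\
Yes & No & Yes & No & Thms.~\ref{thm:counter}, \ref{thm:four}(4)\\
\hline
\end{tabular}
\medskip
\caption{The six combinations for residual sequences of $\FF_k$, $k\ge6$.}
\label{tab:six}
\end{table}

Two questions remain. Our construction needs two free factors of rank at least three, and we do not know whether Theorem~\ref{intro:counter} holds for $2\le k\le5$. We also do not know whether linearity can be removed from Theorem~\ref{intro:four}.

\end{document}
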